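\documentclass[leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}

\newcommand\LL{\mathcal{L}}
\newcommand\K{\mathcal{K}}
\newcommand\M{\mathcal{M}}
\newcommand\Pw{\mathcal{P}}
\newcommand\W{\mathrm{W}}
\newcommand\dq{\Delta(Q_1)}
\newcommand\dqw{\Delta(Q_1,\W)}
\newcommand\cq{C(\Delta(Q_1))}
\newcommand\cqw{C(\Delta(Q_1,\W))}
\newcommand\Club{\mathsf{Club}}
\newcommand\hod{\mathrm{HOD}}
\newcommand\Def{\operatorname{Def}}
\newcommand\Col{\operatorname{Col}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\BB{\mathbb{B}}

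\title{Sharps, measures and choice in inner models from the $\Delta$-operation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
V\"a\"an\"anen and Ya'ar showed that the inner model $\cq$ can be forced to differ from $L$, and that $0^\sharp$, if it exists, belongs to $\cqw$, where $\W$ is the well-ordering quantifier. We show that $\W$ is not needed if there are no Kurepa trees. Thus Chang's Conjecture implies $0^\sharp\in\cq$. Under the Proper Forcing Axiom, $\cq$ even contains an inner model with a measurable cardinal. We also show that $\cqw$ contains every $\Delta^1_3$ real, that it can differ from $\cq$, and that the Axiom of Choice can fail in it. The last two results answer questions of V\"a\"an\"anen and Ya'ar.
\end{abstract}

\section{Introduction}

Kennedy, Magidor and V\"a\"an\"anen \cite{KMV1} attach to a logic $\LL$ an inner model $C(\LL)$, built like G\"odel's $L$ but with $\LL$-definability at successor steps. Let $Q_1$ be the quantifier ``there are uncountably many'' and $\W$ the well-ordering quantifier. Both $\LL(Q_1)$ and $\LL(Q_1,\W)$ yield just $L$. V\"a\"an\"anen and Ya'ar \cite{VY} discovered that their $\Delta$-extensions, written $\dq$ and $\dqw$, can yield more. They force a Cohen real into $\cq$ and, following a suggestion of Magidor, they prove that $0^\sharp\in\cqw$ whenever $0^\sharp$ exists.

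Neither argument applies to $\cq$ in the presence of large cardinals. The first uses $\omega_1^L=\omega_1$. The second uses $\W$ to recognize well-founded models, which the countably compact logic $\dq$ cannot do \cite{MSS}. One might even expect $\cq$ to collapse to $L$. The Magidor-Malitz logic can also be forced to go beyond $L$, and yet it yields only $L$ once $0^\sharp$ exists \cite[\S4]{KMV1}.

We show that $\cq$ is large under familiar hypotheses on trees. If there are no Kurepa trees, it is closed under all existing sharps of reals (Section~\ref{sec:sharp}). Under PFA it contains an inner model in which $\omega_1$ is measurable (Section~\ref{sec:meas}). The plan of recovering the measure of an iterated mouse comes from the analysis of the cofinality model $C^*$ in \cite{KMV1}. The new point is that such measures can be defined in $\dq$. We have not been able to decide whether the hypothesis on Kurepa trees can be dropped.

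In Section~\ref{sec:W} we extend the theorem of \cite{VY} on $0^\sharp$ to all $\Delta^1_3$ reals, with no extra hypothesis, and we separate the two models. In Section~\ref{sec:AC} we give a model of ZFC in which $\cqw$ does not satisfy the Axiom of Choice. Both the separation and the status of Choice were left open in \cite{VY}.

\subsection{The $\Delta$-operation and its inner models}

We work in ZFC. The symbol $\omega_1$ and the word ``countable'' refer to $V$ unless we say otherwise. Reals are elements of $2^\omega$, viewed as subsets of $V_\omega$.

A class of structures is $\Sigma(\LL)$ if it consists of the reducts of the models of one $\LL$-sentence in a larger, possibly many-sorted, vocabulary. It is $\Delta(\LL)$ if its complement is $\Sigma(\LL)$ as well. A sentence of $\Delta(\LL)$ is therefore a \emph{complementary pair} $(\phi,\psi)$. The pair has to be complementary on all structures, including ill-founded ones.

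Let $\Def(M)$ consist of the sets $\{a\in M\mid (M,\in,\bar b,a)\in\K\}$, where $\K$ is $\Delta(\LL)$ and $\bar b\in M^{<\omega}$. Put $L'_0=\varnothing$ and $L'_{\alpha+1}=\Def(L'_\alpha)$, and take unions at limits. Then $C(\Delta(\LL))=\bigcup_\alpha L'_\alpha$. This is the definition of \cite{KMV1,VY}, not the variant with a built-in truth predicate from \cite{KMV2}.

\begin{fact}[{\cite[\S2]{KMV1}}]\label{fact:zf}
$\cq$ and $\cqw$ are inner models of $\mathrm{ZF}$ contained in $\hod$.
\end{fact}

\subsection{Iterated ultrapowers}

Let $(M,\mu)$ be either an inner model of ZFC with an iterable normal $M$-ultrafilter, or a Dodd-Jensen mouse. Write $M_i,\mu_i,\kappa_i,\pi_{ij}$ for the models, measures, critical points and maps of its iteration.

\begin{fact}[{\cite[\S19]{Kanamori}, \cite{DJ}}]\label{fact:it}\leavevmode
\begin{enumerate}
\item The sequence of the $\kappa_i$ is increasing and continuous. For $i<j$, the map $\pi_{ij}$ has critical point $\kappa_i$, and $\Pw(\kappa_i)\cap M_j=\Pw(\kappa_i)\cap M_i$.
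\item Every element of $\kappa_j$ has the form $\pi_{0j}(g)(\kappa_{i_1},\dots,\kappa_{i_n})$ with $i_1<\dots<i_n<j$ and $g\colon\kappa_0^n\to\kappa_0$ in $M$. The same holds for elements of $\Pw(\kappa_j)\cap M_j$, with $g\colon\kappa_0^n\to\Pw(\kappa_0)$.
\item If $j$ is a limit and $A\in\mu_j$, then $\kappa_i\in A$ for all sufficiently large $i<j$.
\end{enumerate}
\end{fact}

Call $(M,\mu)$ \emph{small} if $\Pw(\kappa_0)\cap M$ is countable. Let $\Club$ be the club filter on $\omega_1$. We record a standard consequence of Fact~\ref{fact:it}.

\begin{lemma}\label{lem:it}
Suppose $(M,\mu)$ is small. Then:
\begin{enumerate}
\item $\kappa_{\omega_1}=\omega_1$, and $\Pw(\xi)\cap M_{\omega_1}$ is countable for every $\xi<\omega_1$;
\item $\mu_{\omega_1}=\Club\cap M_{\omega_1}$;
\item every set in $\mu_{\omega_1}$ includes the intersection of countably many clubs, each of which belongs to $M_{\omega_1}$.
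\end{enumerate}
\end{lemma}

\begin{proof}
The functions $g$ of Fact~\ref{fact:it}(2) are coded by subsets of $\kappa_0$ in $M$, so there are countably many of them. Hence $\kappa_j$ and $\Pw(\kappa_j)\cap M_j$ are countable for $j<\omega_1$. This gives (1) and shows that $I=\{\kappa_i\mid i<\omega_1\}$ is a club. Since $\mu_{\omega_1}$ is an ultrafilter, (2) follows from Fact~\ref{fact:it}(3).

For $g\colon\kappa_0^n\to\kappa_0$ in $M$, let $C_g\in M_{\omega_1}$ be the club of countable ordinals closed under $\pi_{0\omega_1}(g)$. Suppose $\kappa_i<\gamma<\kappa_{i+1}$. Then $\gamma=\pi_{0,i+1}(g)(\bar\kappa)$ for some $g$ and some tuple $\bar\kappa$ of ordinals $\le\kappa_i$. Applying $\pi_{i+1,\omega_1}$ gives $\gamma=\pi_{0\omega_1}(g)(\bar\kappa)$, so $\gamma\notin C_g$. Thus $\bigcap_gC_g\setminus\kappa_0\subseteq I$. Every set in $\mu_{\omega_1}$ therefore includes the intersection of the $C_g$ with a final segment of $\omega_1$.
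\end{proof}

\section{$0^\sharp$ and the quantifier $Q_1$}\label{sec:sharp}

An \emph{$\omega_1$-tree} is a tree of height $\omega_1$ with countable levels. It is a \emph{Kurepa tree} if it has more than $\aleph_1$ cofinal branches.

\begin{theorem}\label{thm:sharp}
Suppose there are no Kurepa trees. If $x\in\cq$ is a real and $x^\sharp$ exists, then $x^\sharp\in\cq$. In particular, if $0^\sharp$ exists, then $0^\sharp\in\cq$.
\end{theorem}

By Lemma~\ref{lem:it}, the property we need to express is ``$A$ includes a countable intersection of members of $\mathcal F$''. This is $\Sigma(\LL(Q_1))$. Its negation is $\Sigma(\LL(Q_1))$ when $|\mathcal F|\le\aleph_1$, and the absence of Kurepa trees lets a single $\LL(Q_1)$-sentence guarantee this bound.

Consider structures $\M=(M,E,k,f,a)$, where $E$ is a binary relation and $k,f,a$ are constants. For $u\in M$ put $\hat u=\{v\mid v\mathrel Eu\}$. Put $X=\hat k$, and $X_\xi=X\cap\hat\xi$ for $\xi\in X$. Let $\sigma$ be the $\LL(Q_1)$-sentence saying:
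\begin{enumerate}[label=(\alph*)]
\item $E$ is a strict linear order on $X$, the set $X$ is uncountable, and every $X_\xi$ is countable;
\item $u\mapsto\hat u$ is an injection of $\hat f$ into $\Pw(X)$;
\item for every $\xi\in X$ there is $w$ such that $\hat w$ is countable and, for each $u\in\hat f$, some $v\in\hat w$ satisfies $\hat v=\hat u\cap X_\xi$.
\end{enumerate}
By (a), $X$ has size $\aleph_1$ and cofinality $\omega_1$, and its countable subsets are exactly its bounded subsets.

\begin{lemma}\label{lem:cover}
Let $\K$ be the class of models of $\sigma$ in which $X\cap\bigcap_{u\in F}\hat u\subseteq\hat a$ for some countable $F\subseteq\hat f$. If there are no Kurepa trees, then $\K$ is $\dq$.
\end{lemma}

\begin{proof}
Let $\M\models\sigma$, and let $\langle\xi_i\mid i<\omega_1\rangle$ be increasing and cofinal in $X$. The pairs $(i,\hat u\cap X_{\xi_i})$ with $u\in\hat f$, ordered by restriction, form a tree. Its levels are countable by (c), and by (b) distinct members of $\hat f$ determine distinct cofinal branches. So $|\hat f|\le\aleph_1$, and there is an injection $e\colon\hat f\to X$.

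For any such $e$, the sets $e^{-1}[X_\xi]$ are countable, and every countable subset of $\hat f$ is contained in one of them. Hence $\M\in\K$ if and only if $(\M,e)$ satisfies the first order sentence
\[
\chi:\qquad \exists\xi\in X\quad X\cap\bigcap\{\hat u\mid u\in\hat f,\ e(u)\in X_\xi\}\subseteq\hat a .
\]
Let $\iota$ say that $e$ is an injection of $\hat f$ into $X$. Then $\K$ is the class of reducts of models of $\sigma\wedge\iota\wedge\chi$, and its complement is the class of reducts of models of $\neg\sigma\vee(\iota\wedge\neg\chi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The least Silver indiscernible for $L[x]$ carries an iterable $L[x]$-ultrafilter $\mu$ \cite[\S21]{Kanamori}. The pair $(L[x],\mu)$ is small, and every model of its iteration is $L[x]$. Let $U=\mu_{\omega_1}$, and let $\mathcal F$ be the set of clubs of $\omega_1$ that belong to $L[x]$.

By Fact~\ref{fact:zf} we have $L[x]\subseteq\cq$. Choose $\alpha$ with $L_{\omega_2}[x]\in L'_\alpha$. For $A\in\Pw(\omega_1)\cap L[x]$, the structure $(L'_\alpha,\in,\omega_1,\mathcal F,A)$ satisfies $\sigma$, with $w=\Pw(\xi)\cap L[x]$ in clause (c). By Lemma~\ref{lem:it}, and because a countable intersection of clubs is a club, this structure belongs to $\K$ exactly when $A\in U$. So $U\in\cq$ by Lemma~\ref{lem:cover}.

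It follows that $L[x,U]\subseteq\cq$. This is a model of ZFC, and it contains $U$ because $U\subseteq L[x]$. The ultrapower of $L[x]$ by $U$ is well-founded, so $L[x,U]$ has a nontrivial elementary embedding of $L[x]$ into itself. By Kunen's theorem \cite[\S21]{Kanamori} and the absoluteness of sharps, $x^\sharp\in L[x,U]$.
\end{proof}

\begin{corollary}\leavevmode
\begin{enumerate}
\item Chang's Conjecture implies $0^\sharp\in\cq$.
\item Suppose $V=L[0^\sharp]$ and $\lambda$ is inaccessible. Then $\Col(\omega_1,{<}\lambda)$ forces $\cq=L[0^\sharp]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Chang's Conjecture implies both that $0^\sharp$ exists and that there are no Kurepa trees. In (2), the extension has no Kurepa trees by a theorem of Silver, and $\hod\subseteq L[0^\sharp]$ there by homogeneity. See \cite{Jech} for these classical results.
\end{proof}

\section{A measurable cardinal}\label{sec:meas}

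A tree $T$ is \emph{weakly special} if there is $s\colon T\to\omega$ such that $u$ and $v$ are comparable whenever $t\le u,v$ and $s(t)=s(u)=s(v)$.

\begin{theorem}\label{thm:meas}
Suppose every $\omega_1$-tree is weakly special and $0^\dagger$ exists. Then $L[\Club]\subseteq\cq$. Hence $\omega_1$ is measurable in an inner model of $\cq$.
\end{theorem}

Both hypotheses follow from PFA, by \cite[\S7]{Baumgartner} and \cite{Steel} respectively. In the proof of Theorem~\ref{thm:sharp}, the clubs generating the measure were already in $\cq$. This time we will only know that their initial segments are, so we need to quantify over branches of a tree.

Let $B$ be a nonempty family of bounded subsets of $\omega_1$ which is closed under initial segments. A \emph{$B$-club} is a club $C\subseteq\omega_1$ such that $C\cap\xi\in B$ for all $\xi<\omega_1$.

\begin{lemma}\label{lem:branch}
Suppose every $\omega_1$-tree is weakly special. Let $B\in\cq$ be as above, with $B\cap\Pw(\xi)$ countable for all $\xi<\omega_1$. Let $F_B$ be the set of all $A\in\Pw(\omega_1)\cap\cq$ that include a countable intersection of $B$-clubs. Then $F_B\in\cq$.
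\end{lemma}

\begin{proof}
We use structures $(M,E,k,f,a)$ as before. A \emph{node} at level $\xi\in X$ is a pair $(\xi,u)$ with $u\in\hat f$ and $\hat u\subseteq X_\xi$. Put $(\xi,u)\le(\eta,v)$ if $\xi\le\eta$ in $X$ and $\hat v\cap X_\xi=\hat u$. Let $\sigma'$ be the $\LL(Q_1)$-sentence saying that (a) and (b) hold, that each level is nonempty and countable, and that each node has a predecessor at every lower level.

A \emph{path} is a set $C\subseteq X$ such that each $C\cap X_\xi$ equals $\hat u$ for some $u\in\hat f$. It is a \emph{club path} if it is also closed and unbounded in $X$. Let $\K'$ be the class of models of $\sigma'$ in which $\hat a$ includes a countable intersection of club paths. For large $\alpha$, the set $F_B$ consists of those $A\subseteq\omega_1$ in $L'_\alpha$ for which $(L'_\alpha,\in,\omega_1,B,A)\in\K'$. So it suffices to show that $\K'$ is $\dq$.

A \emph{certificate} for a model of $\sigma'$ is an unbounded set $Y\subseteq X$ together with a function $s$, from the nodes with level in $Y$ into some $X_\xi$, that satisfies the condition in the definition of ``weakly special''. Being a certificate is a first order property. Every model of $\sigma'$ has one: if $Y$ is cofinal of order type $\omega_1$, then the nodes with level in $Y$ form an $\omega_1$-tree.

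Fix any certificate. For $t\in\operatorname{dom}(s)$ put
\[
C_t=\bigcup\{\hat v\mid (\eta,v)\in\operatorname{dom}(s),\ t\le(\eta,v),\ s(\eta,v)=s(t)\}.
\]
Every path $C$ has this form. Indeed, $s$ takes some value on uncountably many nodes along $C$; let $t$ be one of these nodes. Their levels are unbounded, so $C\subseteq C_t$. Any node above $t$ with the same value is comparable with arbitrarily high nodes along $C$, so $C_t\subseteq C$.

A set of nodes is countable exactly when its levels are bounded. Hence the model is in $\K'$ if and only if there is $\xi\in X$ such that $\hat a$ includes the intersection of all those $C_t$ which are club paths and for which $t$ has level below $\xi$. This is a first order statement about the model and the certificate. As in Lemma~\ref{lem:cover}, both $\K'$ and its complement are $\Sigma(\LL(Q_1))$.
\end{proof}

We use the following part of the theory of the Dodd-Jensen core model. Mice are meant in the original sense, so they have the form $J_\beta[\mu]$.

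\begin{fact}[\cite{DJ,Dodd}]\label{fact:dj}\leavevmode
\begin{enumerate}
\item Being a mouse is absolute between $V$ and its inner models.
\item Every mouse $N$ has a core, which belongs to $L[N]$ and is shared by all iterates of $N$. The mouse order $\prec$ well-orders the core mice.
\item If $N$ is a mouse with critical point $\omega_1$, then each bounded subset of $\omega_1$ in $N$ belongs to $L$, or to $L[N']$ for a countable core mouse $N'\prec\operatorname{core}(N)$.
\item Suppose $\mu$ is a normal measure on $\omega_1^V$ in $L[\mu]$. Then $L[\mu]$ contains every mouse. Each bounded subset of $\omega_1$ in $L[\mu]$ belongs to $L$, or to $L[N']$ for a countable core mouse $N'$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:meas}]
Since $0^\dagger$ exists, there is a small pair $(L[\nu],\nu)$ in which $\nu$ is a normal measure \cite[\S21]{Kanamori}. By Lemma~\ref{lem:it}, its $\omega_1$-th iterate is $L[\Club]$. In particular $\omega_1$ is measurable in $L[\Club]$.

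Let $B$ consist of the bounded subsets of $\omega_1$ that belong to $L$, or to $L[N]$ for some mouse $N\in\cq$. By Fact~\ref{fact:dj}(1), $B\in\cq$. By Fact~\ref{fact:dj}(4), $B\subseteq L[\Club]$, so each $B\cap\Pw(\xi)$ is countable. Lemma~\ref{lem:branch} gives $F:=F_B\in\cq$. Note that $F\subseteq\Club$.

\begin{claim*}
Let $(M,\mu)$ be small, with $M_{\omega_1}=J_\beta[\mu_{\omega_1}]$ for some $\beta\le\infty$. Suppose every bounded subset of $\omega_1$ in $M_{\omega_1}$ is in $B$. Then $M_{\omega_1}=J_\beta[F]$ and $\mu_{\omega_1}=F\cap J_\beta[F]$.
\end{claim*}

\begin{proof}
Every club in $M_{\omega_1}$ is a $B$-club. So by Lemma~\ref{lem:it}, $F$ and $\mu_{\omega_1}$ agree on $M_{\omega_1}\cap\cq$. Compare the $S$-hierarchies relative to these two predicates. As long as a level is the same in both, it is a subset of $M_{\omega_1}\cap\cq$. The predicates then agree on it, so the next level is also the same.
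\end{proof}

Suppose some countable core mouse is not in $\cq$, and let $N$ be the $\prec$-least one. By Fact~\ref{fact:dj}(3) the Claim applies to $N$. So the mouse $N_{\omega_1}$ is in $\cq$, and hence so is its core $N$, a contradiction.

Thus all countable core mice are in $\cq$. By Fact~\ref{fact:dj}(4) the Claim now applies to $(L[\nu],\nu)$, and we get $L[\Club]=L[F]\subseteq\cq$.
\end{proof}

The definitions in Lemmas~\ref{lem:cover} and \ref{lem:branch} add no new sorts. So Theorems~\ref{thm:sharp} and \ref{thm:meas} also hold for the weaker $\Delta^1_1$-operation considered at the end of \cite{VY}.

\section{The well-ordering quantifier}\label{sec:W}

A class is $\Sigma_1(\omega_1)$ if it is defined by a $\Sigma_1$ formula whose only parameter is $\omega_1$. It is $\Delta_1(\omega_1)$ if its complement is also $\Sigma_1(\omega_1)$. The next lemma is a form of the symbiosis established in \cite[\S4]{VY}.

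\begin{lemma}\label{lem:sym}
For the logic $\dqw$ and a transitive set $M\ne\varnothing$, the members of $\Def(M)$ are exactly the sets $\{y\in M\mid(M,y,\bar b)\in\Theta\}$, where $\bar b\in M^{<\omega}$ and $\Theta$ is a $\Delta_1(\omega_1)$ class.
\end{lemma}

\begin{proof}
Being uncountable and being a well-order are $\Delta_1(\omega_1)$ properties. So having an expansion that satisfies a given $\LL(Q_1,\W)$-sentence is $\Sigma_1(\omega_1)$. This gives one inclusion.

Conversely, let $\Sigma_1$ formulas $\varphi,\psi$ define $\Theta$ and its complement. Consider the class of structures isomorphic to some $(N,\in,\bar b,y)$ with $N$ transitive and $(N,y,\bar b)\in\Theta$. Membership is witnessed by a well-founded extensional structure $P$, added as a new sort, and an isomorphism onto a transitive $N\in P$ with $P\models\varphi((N,y,\bar b),o)$. Here $o$ is an ordinal of $P$ with uncountably many elements, each of which has countably many elements. Well-foundedness is witnessed by a rank function into a well-order. Non-membership is witnessed by a failure of extensionality, by a nonempty subset without a minimal element, or by such a $P$ with $\psi$ in place of $\varphi$.
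\end{proof}

\begin{proposition}\label{prop:d13}
$\cqw$ is closed under every total function $g\colon2^\omega\to2^\omega$ with $\Sigma^1_3$ graph. In particular it contains every $\Delta^1_3$ real.
\end{proposition}

\begin{proof}
By Shoenfield absoluteness, $\Sigma^1_3$ relations are $\Sigma_1(\omega_1)$ \cite[Lemma 3.1]{LSS}. So the relation ``$x$ is a real and $y\in g(x)$'' is $\Delta_1(\omega_1)$, and Lemma~\ref{lem:sym} applies.
\end{proof}

This covers all $\Pi^1_2$ singletons, such as $0^\sharp$, $0^{\sharp\sharp}$ and $0^\dagger$ when they exist. It cannot be improved at the first level where reals appear. If there is a measurable cardinal above a Woodin cardinal, then $\Sigma_1(\omega_1)$ sets of reals are $\Sigma^1_3$ \cite[Lemma 3.3]{LSS}, so the reals in $L'_{\omega+1}$ are exactly the $\Delta^1_3$ reals.

We turn to the question whether $\W$ can change the inner model.

\begin{theorem}\label{thm:sep}
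$L$ has a ccc forcing extension in which $\cq=L\ne\cqw=V$.
\end{theorem}

Write $T_t$ for the cone of a tree $T$ above $t$. A Suslin tree $T$ is \emph{free} if $T_{t_1}\otimes\dots\otimes T_{t_n}$ is Suslin for all distinct $t_1,\dots,t_n$ on a common level. Jensen constructed such a tree from $\diamondsuit$. Carrying out his construction in $L$ with $<_L$-least choices gives the following; compare \cite{Hoffelner}.

\begin{fact}\label{fact:tree}
In $L$ there is a normal, infinitely branching, free Suslin tree $T$ which is definable over $L_{\omega_1}$ without parameters.
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
Let $V=L[b]$, where $b$ is a generic branch through $T$. By freeness, $T_t$ remains Suslin for every $t\notin b$, so $b$ is the only cofinal branch. Thus $y\in b$ if and only if some cofinal branch contains $y$, and $y\notin b$ if and only if some cofinal branch omits $y$. By Lemma~\ref{lem:sym}, $b\in\cqw$, so $\cqw=V$.

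Let $S$ be the set of complementary pairs of $\LL(Q_1)$-sentences in $L[b]$. Since $T$ adds no reals, $S\in L$, and some $s_0\in b$ forces that $S$ is this set. Let $(\phi,\psi)\in S$, where we may assume that the two sentences use disjoint extra symbols. Let $\M\in L$ be a structure. We claim that $s_0$ decides whether $\M$ expands to a model of $\phi$.

If not, there are distinct $s,t$ above $s_0$, on a common level, forcing that $\M$ expands to a model of $\phi$ and of $\psi$ respectively. Forcing with $T_s\times T_t$ preserves $\omega_1$, so in that extension the two expansions combine into a model of $\phi\wedge\psi$. By Keisler's completeness theorem \cite{Keisler}, satisfiability in $\LL(Q_1)$ is arithmetical. So $\phi\wedge\psi$ has a model in $L[b]$, contradicting $(\phi,\psi)\in S$.

The whole hierarchy of $\cq$ can therefore be defined in $L$ from $S$ and $s_0$. Hence $\cq=L$.
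\end{proof}

\section{The Axiom of Choice}\label{sec:AC}

\begin{theorem}\label{thm:AC}
$L$ has a ccc forcing extension in which $\cqw$ contains no well-ordering of its reals.
\end{theorem}

We make each member of an infinite set $A$ of Cohen reals $\Delta_1(\omega_1)$, by coding it into Suslin trees in the manner of \cite{AS,VY}. Infinitely many coding locations, chosen generically, are left empty, so the obvious uniform decoding is not a complementary pair. Cohen's symmetry argument will then apply. The difficulty is that $L'_{\alpha+1}$ depends on which pairs are complementary, so the levels themselves might reveal where each real was coded. Lemmas~\ref{lem:local}--\ref{lem:sim} rule this out.

All models in this section have $\omega_1=\omega_1^L$. Generic extensions of $V$ are used as the usual shorthand for forcing statements. We use repeatedly that ``$q$ forces $\varphi$'' is $\Sigma_1$ when $\varphi$ is.

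\subsection{The forcing}

A \emph{Cohen model} is an extension of $L$ by a countable, possibly trivial, forcing. If $N$ is a Cohen model and $r\in N$ is a real, then $L[r]$ is a Cohen model and $N$ is an extension of $L[r]$ by a countable forcing. For an arbitrary real $r$, the statement ``$L[r]$ is a Cohen model'' is first order over $L_{\omega_1}[r]$.

Let $T$ be the tree of Fact~\ref{fact:tree}. Enumerate the cones above its nodes of height $1$ definably as $T_z$, for $z\in\omega\times\omega\times2$. For a set $Z$ of such triples, let $\mathbb S_Z$ consist of the finite partial functions
\[
q\colon\{(z,j,u)\mid z\in Z,\ j<\omega,\ u\in T_z\}\to\omega
\]
such that $q(z,j,u)\ne q(z,j,v)$ whenever $u<v$ and both values are defined. This forcing makes $T_z$ special for $z\in Z$. Permuting the indices $j$ shows that it is weakly homogeneous. It is ccc in any model where the trees $T_z$, $z\in Z$, are Aronszajn \cite{BMR}. Countable forcing preserves the freeness of $T$. So in a Cohen model $T_z\times\mathbb S_Z$ is ccc for $z\notin Z$, and hence $\mathbb S_Z$ leaves such a $T_z$ Suslin.

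Let $Y=2^\omega\cup\{*\}$, where $*\in V_\omega$ is an isolated point. Let $\mathbb C$ be the countable poset of open subsets of $Y^\omega$ of the form
\[
p=p_0\times\dots\times p_{m-1}\times Y\times Y\times\cdots,
\]
where each $p_n$ is $\{*\}$ or a basic clopen subset of $2^\omega$. Write $|p|=m$. A point of $Y^\omega$ or $Y^m$ is \emph{generic} if it is Cohen over $L$. A \emph{seed} for $p$ is a generic point of $p_0\times\dots\times p_{m-1}$. For $g\in Y^\omega$ put
\[
Z(g)=\{(n,k,g(n)(k))\mid g(n)\ne *,\ k<\omega\},\qquad \QQ_g=2^{<\omega}\times\mathbb S_{Z(g)}.
\]

Let $\PP=\mathbb C*\QQ_{\dot f}$, where $\dot f$ names the point added by $\mathbb C$. This forcing is ccc, and we may take it to be definable over $L_{\omega_1}$. The factor $2^{<\omega}$ absorbs any countable forcing, so:
\begin{equation}\label{eq:absorb}
\parbox{0.85\textwidth}{If $N$ is a Cohen model and $g\in N$ is generic, then every $\QQ_g$-extension of $N$ is a $\PP$-extension of $L$ in which $\dot f$ is interpreted as $g$.}
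\end{equation}

From now on $V$ is a $\PP$-extension of $L$, $f$ is the interpretation of $\dot f$, and $A=\{f(n)\mid f(n)\ne*\}$.

\subsection{Evaluating pairs in Cohen models}

Let $S\in L$ be the set of all $(\theta,p)$ such that $\theta=(\varphi,\psi)$ is a pair of $\Sigma_1(\omega_1)$ formulas, $p\in\mathbb C$, and $p$ forces in $\PP$ that $\forall x\,(\varphi(x)\leftrightarrow\neg\psi(x))$. For a seed $t$, let $\PP_t$ be the forcing that extends $t$ to a point $h\in Y^\omega$ by a Cohen tail and then forces with $\QQ_h$.

\begin{lemma}\label{lem:local}
Let $(\theta,p)\in S$, let $t$ be a seed for $p$, and let $N$ be a Cohen model containing $t$ and $x$. Then exactly one of $\varphi(x)$, $\psi(x)$ is forced by $\PP_t$ over $N$. The same one is forced by $\PP_t$ over every larger Cohen model, and by $\QQ_g$ over $N$ for every generic $g\in N$ extending $t$.
\end{lemma}

\begin{proof}
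Let $N'\supseteq N$ be a Cohen model, and let $g\in N'$ be generic and extend $t$. By \eqref{eq:absorb} and homogeneity, $\QQ_g$ forces exactly one of $\varphi(x),\psi(x)$ over $N'$. Call it $v(N',g)$. We have
\begin{equation}\label{eq:mono}
v(N',g)=v(N'',g')\quad\text{whenever }N'\subseteq N''\text{ and }Z(g)\subseteq Z(g').
\end{equation}
This holds because a $\QQ_{g'}$-extension of $N''$ contains a $\QQ_g$-extension of $N'$, $\Sigma_1$ statements persist upwards, and $\theta$ is complementary in both extensions.

Given $N'$ and $g$, let $h$ extend $t$ by a tail which is Cohen over $N'$. Define $g_1,g_2$ extending $t$ by setting, for $n\ge|p|$,
\[
(g_1(n),g_2(n))=\begin{cases}(h(n),h(n))&\text{if }g(n)=*,\\ (g(n),*)&\text{otherwise.}\end{cases}
\]
The pair consisting of $g$ and the tail of $h$ is Cohen over $L$. The maps taking this pair to $g_1$ and to $g_2$ are continuous and open, since $*$ is isolated. So $g_1$ and $g_2$ are generic. Moreover,
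\[
Z(g)\subseteq Z(g_1)\supseteq Z(g_2)\subseteq Z(h).
\]
By \eqref{eq:mono}, $v(N',g)=v(N'[h],h)$. In particular $v(N',g)$ does not depend on $g$.

Now let $h,h'$ extend $t$ by tails that are mutually Cohen over $N$. Then
\[
v(N[h],h)=v(N[h,h'],h)=v(N[h,h'],h')=v(N[h'],h').
\]
The tails can be chosen below any two conditions, so $\PP_t$ forces a single value over $N$. The assertion about larger models follows from \eqref{eq:mono}, by taking $h$ generic over the larger model. The assertion about $\QQ_g$ is the equation $v(N,g)=v(N[h],h)$.
\end{proof}

Write $x\in\Theta^N_{\theta,t}$ if the formula forced is $\varphi(x)$. We want to evaluate this relation in $V$ by a complementary pair, even when $t$ is not an initial segment of $f$. For that we must be able to recognize the inputs to which Lemma~\ref{lem:local} does not apply.

\begin{lemma}\label{lem:test}
There is a $\Sigma_1(\omega_1)$ formula which, in every $\PP$-extension of $L$, defines the relation ``$r$ is a real and $x\notin L[r]$''.
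\end{lemma}

\begin{proof}
Let $\BB\subseteq L_{\omega_1}$ be the completion of $\PP$ in $L$, with elements coded by countable antichains. The formula says that $r$ is a real and that there are
\begin{itemize}
\item an ordinal $\beta>\omega_1$ with $L_\beta\models\mathrm{ZFC}^-$,
\item a subalgebra $\BB_0\in L_\beta$ of $\BB$ which is a complete subalgebra in $L$, and
\item an $L$-generic filter $G\subseteq\BB$,
\end{itemize}
such that, with $G_0=G\cap\BB_0$, we have $r\in L_\beta[G_0]$ and $x\in L_\beta[G]\setminus L_\beta[G_0]$. By the ccc, completeness and genericity only involve antichains in $L_{\omega_1}$. So this formula is $\Sigma_1(\omega_1)$.

If $x\notin L[r]$, take the actual generic $G$, a subalgebra with $L[G_0]=L[r]$, and a large $\beta$.

For the converse it suffices to show that $L_\beta[G]\cap L[G_0]=L_\beta[G_0]$. The filter $G$ is generic over $L[G_0]$ for the quotient forcing, which belongs to $L_\beta[G_0]$. Let $y$ be an $\in$-minimal counterexample. By Collection in $L_\beta[G]$, $y\subseteq w$ for some $w\in L_\beta[G_0]$. Take a name $\dot y\in L_\beta[G_0]$ for $y$, and a condition $q$ forcing $\dot y=\check y$ over $L[G_0]$. Then $y=\{u\in w\mid q\Vdash\check u\in\dot y\}\in L_\beta[G_0]$, a contradiction.
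\end{proof}

For a countably infinite transitive set $X$, a \emph{generic enumeration} is a surjection $e\colon\omega\to X$ added over $V$ by $\Col(\omega,X)$. We identify $e$ with the real coding $\{(m,n)\mid e(m)\in e(n)\}$, so that $X\in L[e]$.

\begin{lemma}\label{lem:sim}
Let $(\theta,p)\in S$, and let $t\in L[f]$ be a seed for $p$ such that $\{t\}$ is $\Sigma_1(\omega_1)$ in $V$. Then $V$ has a $\Delta_1(\omega_1)$ class $\Theta^*$ with the following property. Suppose $X,x\in L[f]$, the set $X$ is transitive and countably infinite in $L[f]$, and $x,t\in L[e]$ for every generic enumeration $e$ of $X$. Then
\[
(X,x)\in\Theta^*\iff x\in\Theta^{L[f]}_{\theta,t}.
\]
\end{lemma}

\begin{proof}
By the hypothesis on $\{t\}$, we may mention $t$ in $\Sigma_1(\omega_1)$ definitions. Let $\Gamma(X,x)$ say that $X$ is a countably infinite transitive set and that $\Col(\omega,X)$ forces
\[
\text{``$L[\dot e]$ is a Cohen model containing $x$ and $t$''.}
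\]
Every extension of $V$ by a countable forcing is again a $\PP$-extension of $L$. So by Lemma~\ref{lem:test}, the displayed statement and its negation are both $\Sigma_1(\omega_1)$ there. A statement fails to be forced exactly when some condition forces its negation. Hence $\Gamma$ is $\Delta_1(\omega_1)$ in $V$.

Put $(X,x)\in\Theta^*$ if $\Gamma(X,x)$ holds and $\Col(\omega,X)$ forces that $\PP_t$ forces $\varphi(x)$ over $L[\dot e]$. This is $\Sigma_1(\omega_1)$. By Lemma~\ref{lem:local}, it fails exactly when either $\Gamma(X,x)$ fails, or $\Gamma(X,x)$ holds and some condition forces that $\PP_t$ forces $\psi(x)$ over $L[\dot e]$. So $\Theta^*$ is $\Delta_1(\omega_1)$.

Let $X,x$ be as in the statement, and let $e$ be a generic enumeration of $X$. Then $L[f][e]$ is a Cohen model containing both $L[e]$ and $L[f]$. So $\Gamma(X,x)$ holds, and by Lemma~\ref{lem:local} these three models agree on whether $x\in\Theta_{\theta,t}$.
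\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AC}]
Let $L'_\alpha$ be the levels of $\cqw$ in $V$. Then $L'_\omega=V_\omega$. Put $X=L'_{\omega+1}$. By Lemma~\ref{lem:sym}, $X$ consists of the $\Delta_1(\omega_1)$ subsets of $V_\omega$. In particular $\{a\}$ is $\Sigma_1(\omega_1)$ for each $a\in X$. If $f(n)\ne*$, then $f(n)(k)=i$ exactly when $T_{(n,k,i)}$ is special. Hence $A\subseteq X$.

For sets $M,R$ in a Cohen model $N$, let $D(M,R)$ be the collection of all sets
\[
\{y\in M\mid (M,y,\bar b)\in\Theta^N_{\theta,t}\},
\]
where $(\theta,p)\in S$, $t$ is a seed for $p$ with entries in $R\cup\{*\}$, and $\bar b\in M^{<\omega}$. The operation $D$ is definable in $N$. By Lemma~\ref{lem:local}, it does not change when $N$ is replaced by a larger Cohen model.

\begin{claim*}
With $D$ computed in $L[f]$, we have $X=D(V_\omega,A)$, and $L'_{\alpha+1}=D(L'_\alpha,X)$ for all $\alpha>\omega$.
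\end{claim*}

\begin{proof}
First let $M\in L[f]$ be transitive. By Lemma~\ref{lem:sym}, each member of $\Def(M)$ is defined by a pair $\theta$ of $\Sigma_1(\omega_1)$ formulas which is complementary in $V$. Since $\QQ_f$ is weakly homogeneous, there is $p$ with $f\in p$ and $(\theta,p)\in S$. Applying Lemma~\ref{lem:local} with $t=f{\restriction}|p|$ and $g=f$ gives
\begin{equation}\label{eq:incl}
\Def(M)\subseteq D(M,A).
\end{equation}

Next consider a member of $D(V_\omega,A)$, given by $\theta,p,t,\bar b$. Let $X_0$ be $V_\omega$ together with the entries of $t$. Then $\{t\}$ and $\{X_0\}$ are $\Sigma_1(\omega_1)$, and Lemma~\ref{lem:sim} applies to $X_0$ and each $x=(V_\omega,y,\bar b)$. So the given set is $\Delta_1(\omega_1)$. Together with \eqref{eq:incl}, this shows $X=D(V_\omega,A)$. In particular $X$ belongs to $L[f]$ and is countable there.

Now let $\alpha>\omega$, and assume the claim below $\alpha$. Then $L'_\alpha$ is obtained from $X$ by iterating $D(\cdot,X)$ and taking unions at limits. For a generic enumeration $e$ of $X$, this recursion has the same result in $L[f]$, in $L[f][e]$ and in $L[e]$. So $L'_\alpha\in L[f]\cap L[e]$. By \eqref{eq:incl} and $A\subseteq X$, we get $L'_{\alpha+1}\subseteq D(L'_\alpha,X)$.

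Conversely, Lemma~\ref{lem:sim} applies to every seed with entries in $X$, to $X$, and to each $x=(L'_\alpha,y,\bar b)$. The set $X$ is either $L'_\alpha$ itself or an element of it, so it may be used in a definition over $L'_\alpha$. By Lemma~\ref{lem:sym}, $D(L'_\alpha,X)\subseteq L'_{\alpha+1}$.
\end{proof}

By the Claim, each $L'_\alpha$ is definable in $L[f]$ from $A$ and $\alpha$. By induction on the levels, every element of $\cqw$ is then definable in $L[f]$ from $A$, ordinals, and finitely many members of $A$.

Suppose $\cqw$ contained a well-ordering of its reals. Then there would be $m$ such that every member of $A$ is definable in $L[f]$ from $A$, ordinals and $f{\restriction}m$. Take $n\ge m$ with $f(n)\ne*$. Choose $q\in\mathbb C$, with $f\in q$ and $|q|>n$, forcing that a particular such definition defines $\dot f(n)$. By genericity there is $n'\ge|q|$ with $f(n')\in q_n$.

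Let $f'$ result from $f$ by exchanging the coordinates $n$ and $n'$. Then $f'\in q$ is generic. It gives the same model $L[f]$, the same set $A$ and the same first $m$ coordinates. So the definition also defines $f'(n)=f(n')$. But $f(n')\ne f(n)$ by genericity, a contradiction.
\end{proof}

\section{Conclusion and open questions}

We collect the results.

\begin{theorem*}\leavevmode
\begin{enumerate}
\item If there are no Kurepa trees, then $\cq$ is closed under all existing sharps of reals. Chang's Conjecture implies $0^\sharp\in\cq$.
\item $\mathrm{PFA}$ implies that $\cq$ contains an inner model with a measurable cardinal.
\item $\cqw$ contains every $\Delta^1_3$ real.
\item If $\mathrm{ZF}$ is consistent, so is $\mathrm{ZFC}$ with $\cq=L\ne\cqw=V$.
\item If $\mathrm{ZF}$ is consistent, so is $\mathrm{ZFC}$ with $\cqw\models\neg\mathrm{AC}$.
\end{enumerate}
\end{theorem*}

The last two items also settle the question in \cite{VY} about idempotence of $\cqw$. In the model of (4), repeating the construction inside $\cqw$ returns the same model, which is not $L$. In the model of (5) it does not, since otherwise $\cqw$ would equal its own $\hod$ and would satisfy Choice.

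The main problem we leave open is whether Theorem~\ref{thm:sharp} needs its hypothesis on trees.

\begin{question}
Does the existence of $0^\sharp$ alone imply $0^\sharp\in\cq$? What is $\cq$ in $L[0^\sharp]$?
\end{question}

A pair whose complementarity is provable in ZFC cannot define $0^\sharp$ over a constructible structure. To see this, let $G\subseteq\Col(\omega,{<}\omega_1)$ be generic over $V$. The models $V$, $V[G]$ and $L[G]$ have the same $\omega_1$, so by upward persistence they evaluate such a pair in the same way on structures in $L$. By homogeneity this evaluation is definable in $L$.

Two further questions concern upper bounds and Choice.

\begin{question}
Does $\mathrm{PFA}$ imply $0^\dagger\notin\cq$? Do large cardinals imply $M_1^\sharp\notin\cqw$?
\end{question}

\begin{question}
Can the Axiom of Choice fail in $\cq$?
\end{question}

\end{document}
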